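\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\bQ{\mathbf Q}
\def\fa{\mathfrak a}
\def\fq{\mathfrak q}
\def\fN{\mathfrak N}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The complete asymptotics of the lifespan of small data smooth solutions to 2-D quasilinear wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

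\begin{document}
\maketitle

\begin{abstract}
For 2-D quasilinear wave equations that violate the null condition, posed outside a convex obstacle with data of size $\ve$, Ding, Hou and Yin proved the lifespan bound $\liminf\ve\sqrt{T_\ve}\ge\tau_0$. They also proved that it is sharp for a radial model. We determine $T_\ve$ up to an error $O(\ve^n)$ for every $n$, for all nontrivial smooth compactly supported data. No symmetry or non-degeneracy is assumed. The boundary condition is Dirichlet or Neumann, and the obstacle is only required to have a polynomially bounded cutoff resolvent. We show that, to infinite order, $(\ve\sqrt{T_\ve})^{-1}$ is the maximum over the outgoing rays of a smooth function of $\ve$ and $\ve^2\ln\frac1\ve$. Its first three coefficients are explicit, and they give $T_\ve$ up to a bounded error. The main tool is a contact transformation, after which the solution satisfies energy estimates that lose no derivatives and remain uniform up to the shock.

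\medskip\noindent\textbf{Keywords.} Lifespan, quasilinear wave equation, exterior domain, radiation field, contact transformation, shock formation

\medskip\noindent\textbf{2020 Mathematics Subject Classification.} 35L05, 35L20, 35L72, 35B44
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\cO\subset\R^2$ be a compact, possibly empty, obstacle with smooth boundary and connected complement $\cK$. We study the initial boundary value problem (IBVP)
\begin{equation}\label{QWE}
\left\{\begin{aligned}
&\Box u+\cQ(u)=0,\qquad \cQ(u)=q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u,&& t\ge0,\ x\in\cK,\\
&\cB u=0,&& t\ge0,\ x\in\p\cK,\\
&(u,\p_tu)(0,x)=\ve(u_0^1,u_1^1)(x)+\ve^2(u_0^2,u_1^2)(\ve,x),&& x\in\cK.
\end{aligned}\right.
\end{equation}
Here $\Box=\p_t^2-\Delta$, $\p=(\p_t,\p_1,\p_2)$, and repeated indices are summed. The operator $\cB$ is the identity or the normal derivative. The functions $q^{\alpha\beta}=q^{\beta\alpha}$ are smooth, with
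\[
q^{\alpha\beta}(p)=Q^{\alpha\beta\mu}p_\mu+Q^{\alpha\beta\mu\nu}p_\mu p_\nu+O(|p|^3).
\]
Write $x=r(\cos\theta,\sin\theta)$, $\sigma=r-t$, $\omega=(-1,\cos\theta,\sin\theta)$, $\omega^\perp=\p_\theta\omega$, and
\[
\bQ(\xi,\eta,p)=Q^{\alpha\beta\mu}\xi_\alpha\eta_\beta p_\mu,\qquad Q(\theta)=\bQ(\omega,\omega,\omega),\qquad Q_2(\theta)=Q^{\alpha\beta\mu\nu}\omega_\alpha\omega_\beta\omega_\mu\omega_\nu .
\]
Our assumptions are the following.
\begin{itemize}
\item[(A1)] The first null condition fails: $Q\not\equiv0$.
\item[(A2)] The data are smooth on $[0,1)\times\overline\cK$ and supported in $\{r\le M_0\}$. For each $\ve$ they satisfy the compatibility conditions of all orders. Moreover $(u_0^1,u_1^1)\not\equiv0$.
\item[(A3)] In the Neumann case the admissible condition of \cite{MSS,DHY} holds. That is, if $n=(0,n_1,n_2)$ is a normal to $\p\cK$, then $q^{\alpha\beta}(p)n_\alpha\xi_\beta=0$ whenever $n\cdot p=n\cdot\xi=0$.
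\item[(A4)] Let $\cR(\lambda)=(-\Delta_\cB-\lambda^2)^{-1}$ be the outgoing resolvent. There is an $L_0$ such that $\|\chi\cR(\lambda)\chi\|_{L^2\to L^2}\le C_\chi\lambda^{L_0}$ for all $\chi\in C_0^\infty(\R^2)$ and real $\lambda\ge1$.
\end{itemize}
Condition (A4) holds for non-trapping obstacles, in particular convex ones, under either boundary condition \cite{MeSj,Vainberg}. It also holds for the Dirichlet problem outside several strictly convex bodies satisfying Ikawa's no-eclipse condition \cite{Vac}.

Let $w_1$ and $w_2$ solve the linear problems
\[
\Box w_1=0,\qquad \Box w_2=-Q^{\alpha\beta\mu}\p^2_{\alpha\beta}w_1\p_\mu w_1,\qquad \cB w_1=\cB w_2=0,
\]
with data $(u_0^1,u_1^1)$ and $(u_0^2,u_1^2)(0,\cdot)$, respectively. Define the first two radiation fields, at fixed $(\sigma,\theta)$, by
\begin{equation}\label{def:F}
F_0=\lim_{t\to\infty}\sqrt r\,w_1,\qquad F_1=\lim_{t\to\infty}\Big(\sqrt r\,w_2-\tfrac12\sqrt t\,Q\,(\p_\sigma F_0)^2\Big).
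\end{equation}
We shall see that both limits exist and are smooth. With $\nu=\frac14Q\,(1,\cos\theta,\sin\theta)+\frac12Q'\omega^\perp$, put
\begin{equation}\label{def:q}
\fq(\theta)=Q_2+\tfrac34Q^2+\tfrac12QQ''-(Q')^2+\bQ(\omega,\omega,\nu)+4\bQ(\omega,\nu,\omega)-Q\,\bQ(\omega^\perp,\omega^\perp,\omega),
\end{equation}
and
\[
\Lambda_0=Q\,\p_\sigma^2F_0,\qquad \Lambda_1=Q\,\p_\sigma^2F_1,\qquad \Lambda_2=Q\,\fq\,\p_\sigma\big((\p_\sigma F_0)^2\p_\sigma^2F_0\big).
\]
By Proposition \ref{prop:lin} below, $\Lambda_0$ has a positive maximum, and the sets
\[
\Sigma=\{\Lambda_0=1/\tau_0\}\subset\cC=\{\Lambda_0\ge1/(2\tau_0)\},\qquad\text{where }\tau_0=(\max\Lambda_0)^{-1},
\]
are compact subsets of $\R\times\mathbb S^1$. We denote by $T_\ve$ the lifespan of the smooth solution of \eqref{QWE}.

\begin{theorem}\label{thm}
Assume {\rm(A1)--(A4)}. There is a $C^\infty$ function $\Lambda(\ve,\zeta,\sigma,\theta)$, defined near $\{(0,0)\}\times\cC$, with
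\begin{equation}\label{Lambda}
\Lambda=\Lambda_0+\ve\Lambda_1+\zeta\Lambda_2+O(\ve^2+\zeta^2),
\end{equation}
such that for every $n$, as $\ve\to0+$,
\begin{equation}\label{main}
\frac1{\ve\sqrt{T_\ve}}=\max_{(\sigma,\theta)\in\cC}\Lambda\Big(\ve,\ve^2\ln\frac1\ve,\sigma,\theta\Big)+O(\ve^n).
\end{equation}
Moreover, for small $\ve$ and with $C$ independent of $\ve$, we have $|\p u|\le C\ve$ on $[0,T_\ve)\times\cK$, and
\begin{equation}\label{rate}
C^{-1}\le(T_\ve-t)\,\|\p^2u(t)\|_{L^\infty}\le C\qquad\text{for $t$ close to $T_\ve$.}
\end{equation}
\end{theorem}

All Taylor coefficients of $\Lambda$ are obtained by solving linear problems; the recursion is given in Section \ref{sect6}.

\begin{corollary}\label{cor}
Under {\rm(A1)--(A4)},
\begin{align}
T_\ve&=\ve^{-2}\Big(\max_\cC\big(\Lambda_0+\ve\Lambda_1+\ve^2\ln\tfrac1\ve\,\Lambda_2\big)\Big)^{-2}+O(1)\label{cor1}\\
&=\frac{\tau_0^2}{\ve^2}-\frac{2\tau_0^3}{\ve}\max_\Sigma\Lambda_1+o(\ve^{-1}).\label{cor2}
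\end{align}
If $\Sigma$ is a single point at which the Hessian of $\Lambda_0$ is non-degenerate, then $\ve^2T_\ve$ has a complete expansion in powers of $\ve$ and $\ve^2\ln\frac1\ve$. With all functions evaluated at that point, it begins with
\begin{equation}\label{cor3}
T_\ve=\frac{\tau_0^2}{\ve^2}-\frac{2\tau_0^3\Lambda_1}{\ve}-4\tau_0^2\,\fq\,\p_\sigma F_0\,\p_\sigma^2F_0\,\ln\frac1\ve+O(1).
\end{equation}
\end{corollary}

\begin{remark}
For the equation $\p_t^2u=c^2(\p_tu)\Delta u$ with $c(0)=1$, whose radial solutions are treated in \cite[Theorem 1.2]{DHY}, one finds $Q=2c'(0)$ and $\fq=c'(0)^2-c''(0)$. In general the cubic terms do not affect $\Lambda_0$ or $\Lambda_1$, but they enter $\Lambda_2$.
\end{remark}

\begin{remark}
In \cite{DHY} the compatibility conditions are imposed only up to a finite order. We impose all of them, since \eqref{main} is a statement to all orders. We make no claim for obstacles whose cutoff resolvent grows faster than every power of $\lambda$.
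\end{remark}

\subsection{Previous results}

$\bullet$ For the Cauchy problem, the bound $\liminf\ve\sqrt{T_\ve}\ge\tau_0$ is due to H\"ormander \cite[Section 6.5]{Ho}. John \cite{John} proved sharpness of the analogous 3-D bound for radial solutions of a model equation.

$\bullet$ The results closest to ours are Alinhac's. They concern the Cauchy problem and assume that $\Lambda_0$ has a unique, non-degenerate maximum. In \cite{Al95a,Al95b} he introduced the second radiation field and an asymptotic lifespan, which is $\ve^{-2}$ times a smooth function of $(\ve,\ve^2\ln\ve)$. In \cite{Al99a,Al99b} he proved, by a Nash--Moser scheme, that the solution does blow up at that time, at the rate \eqref{rate}. So the two small parameters in \eqref{main} and the form of the $\ve^{-1}$ term come from his work. In 3-D, Christodoulou \cite{Ch} and Speck \cite{Sp} described shock formation for classes of equations by geometric methods that need no such non-degeneracy.

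$\bullet$ In 2-D exterior domains, Lai, Ren and Xu \cite{LRX} obtained $T_\ve\ge C\ve^{-2}|\ln\ve|^{-3}$ for the Dirichlet problem. Hou, Yin and Yuan \cite{HYY} obtained $T_\ve\ge C\ve^{-2+\delta}$ for the Neumann problem. Ding, Hou and Yin \cite[Theorem 1.1]{DHY} then proved $\liminf\ve\sqrt{T_\ve}\ge\tau_0$ for convex obstacles and both boundary conditions. They proved equality for a radial model, and remarked that Alinhac's method should give equality under his non-degeneracy condition. The case where the first null condition holds and the second fails is studied in \cite{HY}.

Theorem \ref{thm} replaces the one-sided, leading order bound of \cite{DHY} by an equality to all orders, for all data and for a larger class of obstacles. To our knowledge, \eqref{main} for degenerate data is new even when $\cO=\emptyset$.

\subsection{Sketches of proofs}

$\bullet$ \textbf{A contact transformation.} Write $u=\ve r^{-1/2}U$ and $\tau=\ve\sqrt t$. Near the light cone, $U$ nearly solves $U_\tau=\frac12QU_\sigma^2$. The flow of this Hamilton--Jacobi equation is the classical contact transformation
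\[
s=\sigma+\tau QU_\sigma,\qquad \Phi=U+\tfrac12\tau QU_\sigma^2 .
\]
We apply it to the exact solution. This gives a scalar second order equation for $\Phi$, and a shock corresponds to a zero of $\mu=1-\tau Q\Phi_{ss}$.

$\bullet$ \textbf{Energy estimates up to the shock.} The linearized equation degenerates at $\mu=0$. However, $\mu$ decreases in time there, and this produces a positive spacetime integral of the angular derivative. The same sign is exploited in \cite{Al99a} and \cite{Ch}. Since we use no eikonal function, no derivative is lost. Hence $\Phi$ is uniformly smooth up to $T_\ve$, whatever the shape of the zero set of $\mu$.

$\bullet$ \textbf{The interior.} These estimates hold in a zone of width $H=\ve^{-\gamma}$. Behind that zone the solution has energy norm $O(\ve H^{-1/2})$, so estimates with logarithmic losses are enough. We use weighted spacetime $L^2$ estimates in the manner of \cite{KSS04}, and the divergence form of the quadratic terms, as in \cite{HYY,DHY}.

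$\bullet$ \textbf{The expansion.} Uniform bounds on the $\ve$-derivatives of $\Phi$ reduce its expansion to a transport equation. Solving $\min\mu=0$ for $t$ then gives \eqref{main}.

Sections \ref{sect2} and \ref{sect3} contain the linear estimates. Section \ref{sect4} treats the zone near the cone, Section \ref{sect5} the interior, and Section \ref{sect6} the expansion.

\medskip\noindent\textbf{Notations.}
\begin{itemize}
\item $\cK_R=\cK\cap\{r\le R\}$, $\w x=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ is the spatial $L^2$ norm.
\item $\chi_0(r)$ is a smooth cutoff, equal to $0$ near $\cO$ and near the origin, and to $1$ for large $r$.
\item $\Gamma$ stands for any of $\p_t,\p_1,\p_2,\Omega=x_1\p_2-x_2\p_1$. We write $|\Gamma^{\le m}y|=\sum_{|I|\le m}|\Gamma^Iy|$, and similarly for other families of vector fields.
\item $\rho=1/t$, $\ell=\ln t$ and $\tau=\ve\sqrt t$.
\item $Z$ stands for any coordinate derivative in $(\ell,\sigma,\theta)$, or in $(\ell,s,\theta)$ for functions of $s$. In these coordinates $D=\p_\ell=t\p_t$.
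\end{itemize}

\section{Preliminaries}\label{sect2}

\subsection{Several lemmas}

We use the standard local theory for \eqref{QWE}; see \cite[Section 9]{KSS02} for the Dirichlet condition and \cite{MSS}, \cite[Section 6]{LY} for the Neumann condition. There is a unique smooth solution. It vanishes for $\sigma\ge M_0$ and depends smoothly on $\ve\ge0$. It continues as long as $\p u$ stays small and $\|\p\p^{\le N}u\|$ stays bounded, where $N$ is any sufficiently large fixed integer. In particular $u=\ve w_1+\ve^2w_2+O(\ve^3)$ on bounded time intervals.

\begin{lemma}\label{lem:energy}
Let $N\ge6$ be even. Let $y$ be smooth and compactly supported on $[0,T]\times\overline\cK$, with $\cB y=0$ and $\Box y+\cQ(y)=f$. If $\fa(t)=\|\p\p^{\le N/2+1}y(t)\|_{L^\infty}$ is small enough, then for $t\le T$,
\[
\|\p\p^{\le N}y(t)\|\ls\Big(\|\p\p^{\le N}y(0)\|+\|\p^{\le N-1}f(0)\|+\int_0^T\|\p^{\le N}f\|dt\Big)\exp\Big(C\int_0^T\fa\,dt\Big).
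\]
For $\Box y=f$ the same bound holds with $\fa$ replaced by $0$.
\end{lemma}

\begin{proof}
For $j\le N$ we have $\cB\p_t^jy=0$ and $(\Box+q^{\alpha\beta}(\p y)\p^2_{\alpha\beta})\p_t^jy=\p_t^jf+O(\fa|\p\p^{\le N}y|)$. Multiply by $\p_t^{j+1}y$ and integrate. The boundary terms vanish, by (A3) in the Neumann case.

Next apply the elliptic estimate $\|\nabla v\|_{H^{m+1}}\ls\|\Delta v\|_{H^m}+\|\nabla v\|$, valid when $\cB v=0$, to $v=\p_t^jy$. Since $\Delta y=\p_t^2y+\cQ(y)-f$, induction on $m$ gives
\[
\|\p\p^{\le N}y\|\ls\sum_{j\le N}\|\p\p_t^jy\|+\|\p^{\le N-1}f\|.
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:short}
For each $m$ and all small $\ve$ we have $T_\ve>\ve^{-1/2}$. For $t\le\ve^{-1/2}$,
\[
\|\p\p^{\le m}u(t)\|\ls\ve,\qquad\|\p^{\le m}(u-\ve w_1)(t)\|\ls\ve^2\w t^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:energy}, the Sobolev embedding and continuity. For the second, apply the linear case to $\Box(u-\ve w_1)=-\cQ(u)$ and integrate once more in $t$.
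\end{proof}

The next lemma is the only place where (A4) is used. Sharper results, under stronger hypotheses, are in \cite{Vainberg,CDY}.

\begin{lemma}\label{lem:loc}
There is an $L$ with the following property. If $y$ is smooth, $\Box y=0$, $\cB y=0$, and the data of $y$ are supported in $\cK_R$, then
\[
|\p^Iy(t,x)|\le C_{I,R}\w t^{-1}\|(y,\p_ty)(0)\|_{H^{|I|+L}},\qquad x\in\cK_R .
\]
\end{lemma}

\begin{proof}
Put $e(\lambda)=\chi(\cR(\lambda)-\cR(-\lambda))\chi$ for $\lambda>0$, where $\chi\in C_0^\infty$ equals $1$ on a large disc. This function is smooth in $\lambda$, since $\cR$ has no nonzero real poles.

By \cite[Theorem 2]{CD}, on sectors near $0$ the operator $\chi\cR(\lambda)\chi$ equals $B_0+B_1\log\lambda+O(|\lambda|)$ in the Neumann and free cases, and $B_0+B_1(\log\lambda-c)^{-1}+O(|\lambda|)$ in the Dirichlet case. By Cauchy's estimate, $\|e'(\lambda)\|\ls\lambda^{-1}|\ln\lambda|^{-2}$ near $0$, which is integrable.

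For large $\lambda$ let $S=\chi_0\,x\cdot\nabla$. Then $[-\Delta,S]=-2\Delta+Y$, where $Y$ is of second order with compactly supported coefficients. Hence, for $\operatorname{Im}\lambda>0$,
\[
\lambda\p_\lambda\cR=2\lambda^2\cR^2=[S,\cR]-2\cR-\cR Y\cR .
\]
Multiply by $\chi$ on both sides and let $\lambda$ become real. By (A4) and elliptic regularity, $e$ and $e'$ are polynomially bounded, with an exponent independent of $\chi$.

By Stone's formula, for large $m$,
\[
\chi\frac{\sin(t\sqrt{-\Delta_\cB})}{\sqrt{-\Delta_\cB}}(1-\Delta_\cB)^{-m}\chi=\frac1{\pi i}\int_0^\infty\sin(t\lambda)(1+\lambda^2)^{-m}e(\lambda)\,d\lambda .
\]
One integration by parts shows that this is $O(\w t^{-1})$. The cosine propagator is treated in the same way. This bounds $\|y(t)\|_{L^2(\cK_R)}$. Apply the result to $\p_t^jy$ and use local elliptic regularity.
\end{proof}

\subsection{Some estimates of the linear IBVP}

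We recall two consequences of Poisson's formula \cite[Section 6.2]{Ho}. Let $y$ be a free wave on $\R^2$ with smooth data supported in $\{r\le R\}$. Then
\begin{equation}\label{free1}
|\Gamma^Iy|\ls\w r^{-1/2}\w\sigma^{-1/2},\qquad|\p\Gamma^Iy|\ls\w r^{-1/2}\w\sigma^{-3/2},
\end{equation}
with constants controlled by $|I|+C$ derivatives of the data. Also, for $r\ge2R$ and $t\ge0$,
\begin{equation}\label{free2}
\sqrt r\,y=\mathcal F(\sigma,\theta,1/r),\qquad|\p_\sigma^i\p_\theta^b\p_3^l\mathcal F|\ls\w\sigma^{l-i-1/2},
\end{equation}
where $\mathcal F$ is smooth and $\p_3$ is the derivative in its last argument. Each constant in \eqref{free2} is controlled by finitely many derivatives of the data.

\begin{lemma}\label{lem:unit}
There is an $L_1$ with the following property. Let $y$ be smooth and vanish for $t\le0$, with $\cB y=0$, and let $F=\Box y$ be supported in $[0,2]\times\cK_R$. Then
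\[
|\Gamma^Iy|+\w\sigma|\p\Gamma^Iy|\ls\w r^{-1/2}\|F\|_{H^{|I|+L_1}(\R\times\cK)} .
\]
\end{lemma}

\begin{proof}
For bounded $r$ this follows from Lemmas \ref{lem:energy} and \ref{lem:loc}. The function $\chi_0y$ solves an equation on $\R^2$ whose source has compact spatial support and is $O(\w t^{-1})$ with its derivatives. A partition of unity in $t$ gives
\begin{equation}\label{pieces}
\chi_0y=\sum_{j\ge0}y_j,
\end{equation}
where $y_j$ vanishes for $t\le j-1$. For $t\ge j+1$, $y_j$ is a free wave whose data at time $j+1$ lie in a fixed disc and are $O(\w j^{-1})$. Now use \eqref{free1} together with
\[
\sum_j\w j^{-1}\w{\sigma+j}^{-1/2}\ls1,\qquad\sum_j\w j^{-1}\w{\sigma+j}^{-3/2}\ls\w\sigma^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:div}
There is an $L_2$ with the following property. Let $T\ge3$, and let $v,G^\alpha,F$ be smooth on $[0,T]\times\overline\cK$ and vanish for $t\le1$ and for $r\ge t$. Suppose that $\cB v=0$ and $\Box v=\p_\alpha G^\alpha+F$. Put
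\[
\fN_m(\Gamma)=\int_0^T\big(\|\Gamma^{\le m}G\|+\|\Gamma^{\le m}F\|_{L^1\cap L^2}\big)dt,
\]
and define $\fN_m(\p)$ in the same way without the field $\Omega$. Then
\begin{align}
\|\p\p^{\le m}v\|_{L^2([0,T]\times\cK_R)}&\ls(\ln T)^3\,\fN_{m+L_2}(\p),\label{div1}\\
\|\p\Gamma^{\le m}v\|_{L^2([0,T];L^\infty)}&\ls(\ln T)^3\,\fN_{m+L_2}(\Gamma).\label{div2}
\end{align}
\end{proposition}

\begin{proof}
On $\R^2$ we have $\|e^{\pm it\sqrt{-\Delta}}f\|_{L^2(\R\times\{r\le R\})}\ls R^{1/2}\|f\|$. Indeed, if $\hat f$ is supported in a narrow sector around the $\xi_1$ axis, Plancherel's theorem in $(t,x_2)$ bounds the $L^\infty_{x_1}L^2_{t,x_2}$ norm by $C\|f\|$.

Let $v_1$ be the forward solution on $\R^2$ of $\Box v_1=\p_\alpha(\chi_0G^\alpha)+\chi_0F$. On $\{r\le9T\}$ we have $\chi_0F=\operatorname{div}G'$, where $G'$ is the convolution of $\chi_0F$ with $(2\pi)^{-1}x|x|^{-2}\mathbf 1_{|x|\le10T}$. Moreover $\|G'\|\ls(\ln T)^{1/2}\|F\|_{L^1\cap L^2}$. We use finite propagation speed and Duhamel's formula, and sum over dyadic $R\ls T$. The same argument applies after commuting with $\Gamma^I$, and gives
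\begin{equation}\label{v1}
\|\w r^{-1/2}\Gamma^{\le m}v_1\|_{L^2([0,T]\times\R^2)}\ls\ln T\;\fN_m(\Gamma).
\end{equation}
This also holds with $\p$ in place of $\Gamma$. Since $\|f\|_{L^\infty}\ls\|\w r^{-1/2}\Gamma^{\le2}f\|$ by the Sobolev embedding, $\chi_0v_1$ satisfies \eqref{div1} and \eqref{div2}.

The remainder $v_2=v-\chi_0v_1$ satisfies $\cB v_2=0$, and $\Box v_2$ is supported in a fixed set $\cK_R$. Extend $\Box v_2$ smoothly past $t=T$ by Seeley's extension. Let $f_j$ be its $H^{m+L_1}$ norm on $[j-1,j+1]\times\cK$. By \eqref{v1} and the Sobolev embedding in $t$,
\[
\|f\|_{\ell^2}\ls\ln T\;\fN_{m+L_1+2}(\p).
\]
By Lemma \ref{lem:unit}, for $t\in[l,l+1]$ and $r\in[i,i+1]$,
\[
|\p\Gamma^{\le m}v_2|\ls\w i^{-1/2}b_{l-i},\qquad b_n=\sum_j\w{n-j}^{-1}f_j .
\]
All indices here are $O(T)$, so $\|b\|_{\ell^2}\ls\ln T\,\|f\|_{\ell^2}$. Finally,
\[
\sum_l\sup_i\w i^{-1}b_{l-i}^2\le\sum_i\w i^{-1}\|b\|_{\ell^2}^2\ls\ln T\,\|b\|_{\ell^2}^2 .
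\]
Thus $\|\p\Gamma^{\le m}v_2\|_{L^2L^\infty}\ls(\ln T)^{3}\fN_{m+L_1+2}(\p)$, which proves both estimates.
\end{proof}

\section{Asymptotic behavior of the solution to the linear IBVP}\label{sect3}

\begin{proposition}\label{prop:lin}
Let $W=\sqrt r\,w_1$. The limit $F_0$ exists, is smooth, and vanishes for $\sigma\ge M_0$. For all $I$,
\begin{gather}
|\Gamma^Iw_1|+\w\sigma|\p\Gamma^Iw_1|\ls\w r^{-1/2},\qquad |Z^IF_0|+\w\sigma|Z^I\p_\sigma F_0|\ls1,\label{lin1}\\
|Z^I(W-F_0)|\ls H\rho\qquad\text{for }\sigma\ge-2H,\ t\ge8H,\label{lin2}
\end{gather}
uniformly for large $H$. Moreover $0<\max\Lambda_0<\infty$, and $\cC$ is compact.
\end{proposition}

\begin{proof}
Multiply $w_1$ by a function of $t$ that vanishes for $t\le0$ and equals $1$ for $t\ge1$. Lemma \ref{lem:unit} applies to the product and gives the first bound in \eqref{lin1}.

In \eqref{pieces}, only the terms with $j\le2H+C$ contribute when $\sigma\ge-2H$. By \eqref{free2}, $\sqrt r\,y_j=\mathcal F_j(\sigma+j,\theta,1/r)$, with bounds $O(\w j^{-1})$. Hence $F_0=\sum_j\mathcal F_j(\sigma+j,\theta,0)$, which gives the second bound in \eqref{lin1}. Since $D(1/r)=-(t/r)(1/r)$ and $\rho\w{\sigma+j}\ls1$, we also get
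\[
|Z^I(W-F_0)|\ls\rho\sum_{j\le2H+C}\w j^{-1}\w{\sigma+j}^{1/2}\ls H\rho .
\]

It remains to show that $\Lambda_0$ is somewhere positive. Suppose not. Then $Q\p_\sigma F_0$ is monotone in $\sigma$ and tends to $0$ as $\sigma\to\pm\infty$, so it vanishes identically. The trigonometric polynomial $Q$ has finitely many zeros, so $F_0\equiv0$. By \eqref{lin2}, the energy of $w_1$ in $\{\sigma\ge-2H\}$ tends to $0$ as $t\to\infty$. By \eqref{lin1}, the remaining energy is $O(1/H)$. So the conserved energy is zero, which contradicts (A2). The last assertions now follow from $\Lambda_0=O(\w\sigma^{-1})$.
\end{proof}

\section{The solution near the light cone}\label{sect4}

In this section and the next, $t<T^\flat:=\min\{T_\ve,4\tau_0^2\ve^{-2}\}$, so that $\tau\le2\tau_0$.

\subsection{The contact transformation}

Write $u=\ve r^{-1/2}U(t,\sigma,\theta)$ and $h=t/r=(1+\rho\sigma)^{-1}$. With $e=(1,0,0)$ and $\hat\omega=(0,\cos\theta,\sin\theta)$, we have
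\begin{gather*}
r^{1/2}\p_\alpha r^{-1/2}=\omega_\alpha\p_\sigma+\rho E_\alpha,\qquad E_\alpha=e_\alpha D+h\big(\omega_\alpha^\perp\p_\theta-\tfrac12\hat\omega_\alpha\big),\\
t\,r^{1/2}\,\Box\, r^{-1/2}=-2D\p_\sigma+\rho\big(D^2-D-h^2(\p_\theta^2+\tfrac14)\big).
\end{gather*}
Note that $\ve r^{-1/2}=\tau\rho h^{1/2}$. Multiplying the equation by $tr^{1/2}/\ve$, we obtain
\begin{equation}\label{Ueq}
2DU_\sigma-\tau QU_\sigma U_{\sigma\sigma}=\rho\,\mathbf N,\qquad \mathbf N=A^{\sigma\sigma}U_{\sigma\sigma}+2A^{\sigma i}U_{\sigma i}+A^{ij}U_{ij}+A^0 ,
\end{equation}
where $i,j\in\{\ell,\theta\}$. The coefficients are smooth functions of $(\rho,\tau,\sigma,\theta,U,ZU)$ for $|\rho\sigma|\le\frac12$, including $\rho=0$. When $(\tau,U,ZU)$ is bounded, each of their derivatives grows at most polynomially in $\sigma$. The functions $A^{\ell\ell}-1$, $A^{\ell\theta}$ and $A^{\theta\theta}+1$ are $\rho$ times functions of this kind. For later use we record that, at $\rho=0$,
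\begin{equation}\label{N0}
\begin{split}
\mathbf N={}&(D^2-D)U-U_{\theta\theta}-\tfrac14U+\tau^2Q_2U_\sigma^2U_{\sigma\sigma}-\tfrac12\tau\sigma QU_\sigma U_{\sigma\sigma}\\
&+\tau\big[\bQ(\omega,\omega,EU)U_{\sigma\sigma}+2\bQ(\omega,EU_\sigma,\omega)U_\sigma+\bQ(\omega^\perp,\omega^\perp,\omega)U_\sigma^2\big].
\end{split}
\end{equation}

Let $a=\tau Q(\theta)$, so that $Da=a/2$. On a half-line $\sigma\ge\sigma_*(t,\theta)$ where $1+aU_{\sigma\sigma}>0$, we define a new variable $s$ and a new unknown $\Phi$ by
\begin{equation}\label{contact}
s=\sigma+aU_\sigma,\qquad\Phi(t,s,\theta)=U+\tfrac12aU_\sigma^2 .
\end{equation}
We say that $\Phi$ is defined on a set if that set is covered in this way. Note that $\Phi=0$ for $s\ge M_0$. Differentiating \eqref{contact} gives
\begin{equation}\label{first}
U_\sigma=\Phi_s,\qquad U_i=\Phi_i+\tfrac12a_i\Phi_s^2,\qquad\mu:=\frac{\p\sigma}{\p s}=1-a\Phi_{ss}=\frac1{1+aU_{\sigma\sigma}}>0 .
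\end{equation}
The old derivatives $\p_\sigma$ and $\p_j$ become $\mu^{-1}\p_s$ and $\p_j+\mu^{-1}(a_j\Phi_s+a\Phi_{sj})\p_s$. Therefore
\begin{equation}\label{second}
\begin{split}
\mu U_{\sigma\sigma}&=\Phi_{ss},\qquad\mu U_{\sigma i}=\Phi_{si}+a_i\Phi_s\Phi_{ss},\\
\mu U_{ij}&=\mu\big(\Phi_{ij}+\tfrac12a_{ij}\Phi_s^2+a_i\Phi_s\Phi_{sj}\big)+(a_j\Phi_s+a\Phi_{sj})(\Phi_{si}+a_i\Phi_s\Phi_{ss}).
\end{split}
\end{equation}
When \eqref{Ueq} is multiplied by $\mu$, the quadratic terms on the left cancel, and we arrive at
\begin{equation}\label{Peq}
2D\Phi_s=\rho\,\cN(\rho,\tau,s,\theta,Z^{\le2}\Phi),\qquad\cN=\mu\mathbf N .
\end{equation}
By \eqref{second}, $\cN$ contains no negative power of $\mu$, so it is a smooth function of its arguments. Also $\p\cN/\p\Phi_{ij}=\mu A^{ij}$. Hence the principal part $P=g^{\alpha\beta}Z_\alpha Z_\beta$ of the linearization of \eqref{Peq} has the symbol
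\begin{equation}\label{symbol}
g(\xi,\xi)=2\xi_s\xi_\ell+\rho\,\xi_s\,b(\xi)+\rho\mu\big(\xi_\theta^2-\xi_\ell^2+\rho\,c(\xi_\ell,\xi_\theta)\big).
\end{equation}
Here $b$ is a linear form and $c$ a quadratic form, with coefficients that are smooth functions of the arguments of $\cN$.

\subsection{Energy estimates}

Fix an even integer $k\ge10$. For large parameters $\kappa$ and $H$ put
\[
t_0=H^\kappa,\qquad K=H^{\kappa/2},\qquad\varphi=-s-K\rho,\qquad\cD_T=\{t_0\le t\le T,\ \varphi\le H\}.
\]
The notation $O_H(f)$ means a quantity bounded by $H^C|f|$. In this section $C$ may depend on $k$ and on the problem, but not on $\kappa$, $H$ or $\ve$. Integrals are taken with respect to $d\ell\,ds\,d\theta$.

We make the following bootstrap assumption:
\begin{equation}\label{BA}
\Phi\text{ is defined on }\cD_T,\quad\text{and }|Z^I(\Phi-F_0)|\le1\text{ on }\cD_T\text{ for }|I|\le k-3 .
\end{equation}
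Under \eqref{BA}, $\mu$ and $\mu_s$ are bounded independently of $H$. The coefficients of $b$ and $c$, and their first derivatives, are $O_H(1)$. By \eqref{Peq},
\begin{equation}\label{Dmu}
D\mu=\tfrac12(\mu-1)-aD\Phi_{ss}=\tfrac12(\mu-1)+O_H(\rho).
\end{equation}

\begin{lemma}\label{lem:key}
Assume \eqref{BA}, with $\kappa$ and $H$ large. If $y$ is smooth on $\cD_T$, vanishes for $s\ge M_0$, and satisfies $Py=\rho f$, then
\[
\int_{\cD_T}\rho\,|Z^{\le1}y|^2\le H^C\int_{\cD_T\cap\{t=t_0\}}|Zy|^2+H^{C-\kappa/2}\int_{\cD_T}\rho f^2 .
\]
The constants do not depend on a lower bound for $\mu$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, independent of $H$, with $\delta|\mu_s|\le\frac1{10}$. Let $m=-ds+\delta\,d\ell$, and note that $d\varphi=-ds+K\rho\,d\ell$.

\emph{Signs of the fluxes.} Since $\mu>0$, the form \eqref{symbol} is positive definite on the plane $\{2\xi_\ell+\rho b(\xi)=\xi_s\}$. Moreover
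\begin{gather*}
g(d\ell,d\ell)=-\rho\mu(1+O_H(\rho)),\qquad g(m,m)=-2\delta+O_H(\rho),\qquad g(d\varphi,d\varphi)=-2K\rho+O_H(\rho),\\
g(d\ell,m)=-1+O_H(\rho),\qquad g(d\varphi,m)=-\delta-K\rho+O_H(\rho).
\end{gather*}
All five quantities are negative. So $g$ is Lorentzian, and $d\ell$, $m$, $d\varphi$ are timelike with the same orientation.

Let $X^\alpha=-g^{\alpha\beta}m_\beta$. Then $X=D-\delta\p_s$ up to a vector field whose coefficients, and their first derivatives, are $O_H(\rho)$. Define the current
\[
J^\alpha=-g^{\alpha\beta}y_\beta\,Xy+\tfrac12X^\alpha g(dy,dy).
\]
For a covector $n$ we have
\begin{equation}\label{flux}
J^\alpha n_\alpha=g(n,dy)\,g(m,dy)-\tfrac12g(n,m)\,g(dy,dy).
\end{equation}
This is the energy-momentum tensor evaluated on two timelike covectors of the same orientation when $n=d\ell$ or $n=d\varphi$. It is therefore nonnegative in these two cases.

\emph{The bulk terms.} Put $Y=|y_\ell|+|y_s|$, and let $\mathcal E$ denote any term of the form $O_H(\rho Y|dy|+\rho^2|dy|^2)$. A direct computation gives
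\[
\begin{split}
Z_\alpha J^\alpha={}&-Py\,Xy+\tfrac12(Xg^{\alpha\beta})y_\alpha y_\beta-(Z_\alpha g^{\alpha\beta})y_\beta Xy\\
&-g^{\alpha\beta}y_\beta(Z_\alpha X^\gamma)y_\gamma+\tfrac12(Z_\alpha X^\alpha)g(dy,dy).
\end{split}
\]
We have $Zg^{\alpha\beta}=O_H(\rho)$ and $ZX^\alpha=O_H(\rho)$. Both $Xy$ and $g^{\alpha\beta}y_\beta$ are $O(Y)+O_H(\rho|dy|)$. Hence the last three terms are of the form $\mathcal E$. So is the second term, apart from $\frac12(Xg^{\theta\theta})y_\theta^2$. By \eqref{Dmu},
\[
Xg^{\theta\theta}=\rho(-\mu+D\mu-\delta\mu_s)+O_H(\rho^2)=-\rho\Big(\frac{1+\mu}2+\delta\mu_s\Big)+O_H(\rho^2)\le-\frac\rho3 .
\]
This is the decisive inequality, and it is uniform as $\mu\to0$.

Next, \eqref{flux} and \eqref{symbol} give
\[
\begin{split}
J^\alpha\varphi_\alpha&=(-y_\ell+K\rho y_s)(-y_\ell+\delta y_s)+\tfrac12(\delta+K\rho)(2y_sy_\ell+\rho\mu y_\theta^2)+\mathcal E\\
&\ge y_\ell^2+\delta K\rho\,y_s^2+\mathcal E .
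\end{split}
\]
Since $K\rho\le1$, it follows that
\[
e^{\varphi/H}Z_\alpha\big(e^{-\varphi/H}J^\alpha\big)\le\rho|f||Xy|-\frac\rho6y_\theta^2-\frac{\delta K}{2H}\rho Y^2+\mathcal E .
\]
We have $|\mathcal E|\le\frac\rho{24}y_\theta^2+H^C\rho Y^2$, and $K/H$ is much larger than $H^C$. Also $|Xy|\ls Y+O_H(\rho)|y_\theta|$. By the Cauchy--Schwarz inequality, the right side is at most
\[
-\frac\rho{24}|dy|^2+\frac{CH}K\rho f^2 .
\]
Integrate over $\cD_T\cap\{s\le M_0\}$, where $e^{-\varphi/H}$ is bounded above and below. The fluxes through $\{t=T\}$ and $\{\varphi=H\}$ are nonnegative and can be dropped. Finally $\int y^2ds\ls H^2\int y_s^2ds$.
\end{proof}

\subsection{Estimates up to the blowup time}

\begin{proposition}\label{prop:zone}
For each even $k\ge10$ there are $C$, $\kappa_k$ and $H_k$ with the following property. Let $\kappa\ge\kappa_k$, $H\ge H_k$ and $\ve t_0^{k+6}\le1$. Then for every $T<T^\flat$ the function $\Phi$ is defined on $\cD_T$, and there
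\begin{equation}\label{zone}
|Z^I(\Phi-F_0)|\le H^Ct_0^{-1/2},\qquad|Z^ID\Phi|\le H^C\rho,\qquad|I|\le k-5 .
\end{equation}
\end{proposition}

\begin{proof}
Consider first $t_0\le t\le3t_0$ and $\sigma\ge-2H$. Lemma \ref{lem:short} gives $|Z^I(U-W)|\ls\ve t_0^{|I|+3}$. With \eqref{lin2}, this yields $Z^I(U-F_0)=O_H(1/t_0)$ for $|I|\le k+2$. Also $a=O(1/t_0)$. Hence $\Phi$ is defined on $\cD_{3t_0}$, and
\begin{equation}\label{start}
Z^I(\Phi-F_0)=O_H(1/t_0)\quad\text{on }\cD_{3t_0},\qquad|I|\le k+1 .
\end{equation}

Now assume \eqref{BA} for some $T\in[3t_0,T^\flat)$, and apply $Z^I$ to \eqref{Peq} with $|I|\le k$. In each resulting product at most one factor carries more than $k/2+2\le k-3$ derivatives of $\Phi$. Therefore
\[
PZ^I\Phi=\rho\,O_H\big(1+|Z^{\le k+1}\Phi|\big).
\]
Apply Lemma \ref{lem:key} and sum over $I$. For large $\kappa$ the term containing $Z^{\le k+1}\Phi$ on the right is absorbed, and
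\[
\int_{\cD_T}\rho\,|Z^{\le k+1}\Phi|^2\le H^C .
\]
The Sobolev embedding on pieces of $\cD_T$ of unit size gives $|Z^{\le k-1}\Phi|\le H^C\rho^{-1/2}$.

We insert this in \eqref{Peq}. For $|I|\le k-3$,
\[
DZ^I\Phi_s=\rho\,O_H\big(1+|Z^{\le k-1}\Phi|\big)=O_H(\rho^{1/2}).
\]
The sections of $\cD_T$ shrink as $t$ increases, so we may integrate in $\ell$ from $t_0$, using \eqref{start}. We then integrate in $s$ from $M_0$. This gives $Z^I(\Phi-F_0)=O_H(t_0^{-1/2})$ for $|I|\le k-3$, which improves \eqref{BA}.

Under \eqref{BA} we have $1+aU_{\sigma\sigma}=1/\mu\ge c>0$ and $|s-\sigma|\le C$. Since $u$ is smooth for $t<T^\flat$, the set of $T$ for which \eqref{BA} holds is both closed and open in $[3t_0,T^\flat)$. This proves the first bound in \eqref{zone}. The second follows by integrating \eqref{Peq} in $s$.
\end{proof}

\section{The interior estimate and the blowup criterion}\label{sect5}

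Fix an even integer $N\ge4L_2+10$ that is large enough for the continuation criterion, and let $k=N+10$. Fix $\kappa\ge\kappa_k$ large, and then $\gamma>0$ small. In this section
\[
H=\ve^{-\gamma},\qquad\eta=\ve H^{-1/2}.
\]
By the choice of $\kappa$, every quantity $H^Ct_0^{-1/2}$ below is at most $H^{-1}$. By the choice of $\gamma$, every quantity $\ve t_0^C$ below is at most $H^{-1}$. In particular Proposition \ref{prop:zone} applies.

Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. Put
\[
\chi=\beta_1\beta_2,\quad\beta_1=\beta(t/t_0),\quad\beta_2=\beta(-4\sigma/H),\qquad\tilde u=\chi u,\qquad v=\chi(u-\ve w_1).
\]
Near $\cO$ the cutoff $\chi$ depends only on $t$, so $\cB\tilde u=\cB v=0$.

\subsection{The equations for the truncated solution}

Let $G^\gamma(p)=Q^{\gamma\beta\mu}p_\beta p_\mu-\frac12Q^{\alpha\beta\gamma}p_\alpha p_\beta$. Then $\cQ(u)=\p_\gamma G^\gamma(\p u)+R_3(u)$, where $R_3$ is at least cubic. Also $\omega_\gamma G^\gamma(\omega)=Q/2$. We have
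\begin{equation}\label{trunc}
\Box\tilde u+\cQ(\tilde u)=f,\qquad\Box v=\p_\gamma\big(G_*^\gamma-G^\gamma(\p\tilde u)\big)+F_*-R_3(\tilde u),
\end{equation}
where
\begin{gather*}
f=[\Box,\chi]u+\cQ(\tilde u)-\chi\cQ(u),\qquad G_*=G(\p\tilde u)-\chi G(\p u),\\
F_*=R_3(\tilde u)-\chi R_3(u)+\p_\gamma\chi\,G^\gamma(\p u)+[\Box,\chi](u-\ve w_1).
\end{gather*}

\begin{lemma}\label{lem:source}
On $[0,T^\flat)$ we have
\begin{gather}
\int\big(\|\Gamma^{\le N}f\|+\|\Gamma^{\le N}G_*\|+\|\Gamma^{\le N}F_*\|_{L^1\cap L^2}\big)dt\ls\eta,\label{source}\\
\|\p\Gamma^{\le N}(\ve\chi w_1)(t)\|_{L^\infty}\ls\eta\,\w t^{-1/2}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{tail} follows from \eqref{lin1}, because $\w r\w\sigma\gtrsim t$ and $\w\sigma\gtrsim H$ on the support of $\chi$. For \eqref{source} we use the identity
\begin{equation}\label{comm}
[\Box,\beta_2](r^{-1/2}y)=-2(\p_\sigma\beta_2)\,r^{-1/2}\rho\,Dy .
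\end{equation}

Let $t\le2t_0$. By Lemma \ref{lem:short}, all terms in \eqref{source} contribute $O(\ve^2t_0^C)$, except for
\[
\ve[\Box,\chi]w_1=\ve[\Box,\beta_1](\beta_2w_1)+\ve\beta_1[\Box,\beta_2]w_1 .
\]
By \eqref{lin1}, $\|\p\Gamma^I(\beta_2w_1)\|\ls H^{-1/2}$ and $\|\Gamma^I(\beta_2w_1)\|\ls t_0^{1/2}$ for $t_0\le t\le2t_0$. So the first term contributes $O(\eta)$. By \eqref{comm} and \eqref{lin2}, the second contributes $O(\ve H^{1/2}/t_0)$.

Let $t\ge2t_0$. Then $f$, $G_*$ and $F_*$ are supported in the band $H/4\le-\sigma\le H/2$, whose area is $O(tH)$. In this band \eqref{lin1} and \eqref{zone} give $|Z^I\Phi_s|\ls H^{-1}$. So $\mu$ is close to $1$, and the change of variables \eqref{contact} has bounded derivatives. By \eqref{first}, the following bounds hold together with their $Z$ derivatives of the orders needed:
\[
U=O(1),\qquad U_\sigma=O(H^{-1}),\qquad DU=\tfrac14\tau QU_\sigma^2+O(H^C\rho),\qquad DW=O(H\rho).
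\]
Hence $\p u$ and $\p\tilde u$ are $O(\ve t^{-1/2}H^{-1})$. With \eqref{comm}, we get
\[
|\Gamma^{\le N}f|+|\Gamma^{\le N}G_*|\ls\ve^2t^{-1}H^{-2}+\ve H^Ct^{-5/2}.
\]
In $F_*$ the leading terms cancel. Indeed, since $\ve\ls t^{-1/2}$,
\begin{align*}
\p_\gamma\chi\,G^\gamma(\p u)&=\tfrac12(\p_\sigma\beta_2)\,\ve^2t^{-1}QU_\sigma^2+O(\ve H^Ct^{-5/2}),\\
[\Box,\chi](u-\ve w_1)&=-\tfrac12(\p_\sigma\beta_2)\,\ve^2t^{-1}QU_\sigma^2+O(\ve H^Ct^{-5/2}).
\end{align*}
The cubic terms are $O(\ve^3t^{-3/2})=O(\ve t^{-5/2})$. Thus $|\Gamma^{\le N}F_*|\ls\ve H^Ct^{-5/2}$. Integrating over $2t_0\le t<T^\flat$, we bound the left side of \eqref{source} by $C\ve H^{-3/2}+\ve H^Ct_0^{-1/2}\ls\eta$.
\end{proof}

\subsection{Energy estimates in the interior}

\begin{proposition}\label{prop:int}
For small $\ve$ and all $t<T^\flat$ we have $\|\p\p^{\le N}\tilde u(t)\|\ls\eta$.
\end{proposition}

\begin{proof}
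Put $\fa(t)=\|\p\Gamma^{\le N/2+1}\tilde u(t)\|_{L^\infty}$. Suppose that, for some $T<T^\flat$,
\begin{equation}\label{BA2}
\int_0^T\fa\,dt\le1,\qquad\sup_{[0,T]}\fa\le\ve^{1/2}.
\end{equation}
This holds for $T\le t_0$, where $\tilde u=0$. Lemma \ref{lem:energy} and \eqref{source} give
\begin{equation}\label{int1}
\sup_{[0,T]}\|\p\p^{\le N}\tilde u\|\ls\eta .
\end{equation}
It remains to improve \eqref{BA2}. Write $E_m=\|\p\p^{\le m}\tilde u\|$ and $\widetilde E_m=\|\p\Gamma^{\le m}\tilde u\|$. By Leibniz's rule, for $m\le N$,
\begin{equation}\label{prod}
\|\Gamma^{\le m-1}G(\p\tilde u)\|+\|\Gamma^{\le m-1}R_3(\tilde u)\|_{L^1\cap L^2}\ls\fa\,(\widetilde E_m+\widetilde E_m^2).
\end{equation}
The same holds with $\p$ and $E_m$ in place of $\Gamma$ and $\widetilde E_m$.

Let $N_1=N-1-L_2$. Apply \eqref{div1} to the second equation in \eqref{trunc}, and use \eqref{source}, \eqref{int1} and \eqref{prod}. Since $\tilde u=v+\ve\chi w_1$, estimate \eqref{tail} then yields
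\begin{equation}\label{int2}
\|\p\p^{\le N_1}\tilde u\|_{L^2([0,T]\times\cK_R)}\ls\eta\,|\ln\ve|^3 .
\end{equation}

Next, for $1\le|I|\le N_1$, consider $y=\chi_0\Gamma^I\tilde u$ on $\R^2$. For a fixed $R$ it satisfies
\[
\big|(\Box+q^{\alpha\beta}(\p\tilde u)\p^2_{\alpha\beta})y\big|\ls|\Gamma^{\le N_1}f|+\fa\,|\p\Gamma^{\le N_1}\tilde u|+\mathbf 1_{\cK_R}|\p\p^{\le N_1}\tilde u| .
\]
On $\cK_R$ we also have $|\p y|\ls|\p\p^{\le N_1}\tilde u|$. The energy inequality on $\R^2$, with \eqref{int1} and \eqref{int2}, gives
\[
\widetilde E_{N_1}(t)^2\ls\eta^2|\ln\ve|^6+\int_0^t\big(\fa\,\widetilde E_{N_1}^2+\|\Gamma^{\le N_1}f\|\,\widetilde E_{N_1}\big)dt' .
\]
Hence $\widetilde E_{N_1}\ls\eta|\ln\ve|^3$. By the Sobolev embedding, $\sup\fa\ls\eta|\ln\ve|^3$.

Finally apply \eqref{div2}, \eqref{prod} with $m=N_1$, \eqref{source} and \eqref{tail}. Since $N_1-1-L_2\ge N/2+1$, we obtain $\|\fa\|_{L^2(0,T)}\ls\eta|\ln\ve|^6$. Therefore
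\[
\int_0^T\fa\,dt\ls T^{1/2}\eta\,|\ln\ve|^6\ls\ve^{\gamma/2}|\ln\ve|^6 .
\]
Both bounds in \eqref{BA2} are improved for small $\ve$. By continuity, \eqref{int1} holds for all $T<T^\flat$.
\end{proof}

\subsection{The blowup criterion}

\begin{proposition}\label{prop:crit}
Let $\tau_\ve=\ve\sqrt{T_\ve}$. Then $\tau_\ve\to\tau_0$ as $\ve\to0+$. For small $\ve$, $\Phi_{ss}$ extends continuously to $t=T_\ve$, and
\begin{equation}\label{crit}
\frac1{\tau_\ve}=\max_{(s,\theta)\in\cC}Q(\theta)\,\Phi_{ss}(T_\ve,s,\theta).
\end{equation}
Moreover $|\p u|\le C\ve$ for $t<T_\ve$, and \eqref{rate} holds.
\end{proposition}

\begin{proof}
By \eqref{zone}, $\mu=1-\tau\Lambda_0(s,\theta)+O(H^{-1})$ on $\cD_T$ for all $T<T^\flat$. Since $\mu>0$, it follows that $T^\flat=T_\ve$ and $\limsup\tau_\ve\le\tau_0$. The bounds \eqref{zone} show that $\Phi$ and its derivatives of order at most $N+3$ extend continuously to $t=T_\ve$.

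The regions $\{t\le2t_0\}$, $\{\chi=1\}$ and $\{t\ge t_0,\ \sigma\ge-H/2\}$ cover $[0,T_\ve)\times\cK$. On them $|\p u|\ls\ve$, by Lemma \ref{lem:short}, Proposition \ref{prop:int} and \eqref{first}, respectively.

Suppose that $\mu$ had no zero at $t=T_\ve$. Then $\mu$ would be bounded below on $\cD_{T_\ve}$, and the derivatives of $U$ of order at most $N+1$ would be bounded there. With Proposition \ref{prop:int}, $\|\p\p^{\le N}u\|$ would stay bounded, and the solution would continue past $T_\ve$. This is impossible, so $\min\mu(T_\ve,\cdot)=0$. It follows that $\tau_\ve\to\tau_0$ and that the zeros of $\mu$ lie in $\cC$. This proves \eqref{crit}.

By \eqref{Dmu}, $-1\le D\mu\le-\frac14$ wherever $\mu\le\frac14$. Hence $\min\mu(t,\cdot)$ is comparable to $(T_\ve-t)/T_\ve$ for $t$ close to $T_\ve$. On $\cD_{T_\ve}$, \eqref{second} gives
\[
|\p^2u|\ls\ve t^{-1/2}\mu^{-1},\qquad\p_r^2u=\ve r^{-1/2}\big(\mu^{-1}\Phi_{ss}+O(1)\big).
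\]
Where $\mu\le\frac14$ we have $|\Phi_{ss}|\gtrsim1$. In the interior $\p^2u$ is bounded. Since $\ve\sqrt{T_\ve}$ is comparable to $1$, \eqref{rate} follows.
\end{proof}

\section{The expansion of the lifespan and proof of Theorem \ref{thm}}\label{sect6}

Put $z=t^{-1/2}$, so that $\ve=\tau z$ and $\rho=z^2$. For a large constant $M$ we work in the region
\[
s\ge-M,\qquad8M\le t<T_\ve .
\]
From now on $H$ is independent of $\ve$, and constants may depend on $M$ and $H$. Let $\cS_n$ be the class of functions $y(\ve;t,s,\theta)$ that vanish for $s\ge M_0$ and have the following property. For all $I$ and $j$ there are $C$ and $\ve_0>0$ such that, for $0\le\ve\le\ve_0$,
\[
|Z^Iy|\le Cz^n\ \text{ in the whole region},\qquad|Z^I\p_\ve^jy|\le Cz^{n-j}\ \text{ where }\tau\le\tau_0/2 .
\]
Here $\p_\ve$ is taken at fixed $(t,s,\theta)$. By Proposition \ref{prop:crit}, $\tau\le\tau_0/2$ implies $t<T_\ve$ when $\ve$ is small.

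\subsection{Dependence on the parameter}

\begin{lemma}\label{lem:eps}
For every $M$ we have $\Phi\in\cS_0$.
\end{lemma}

\begin{proof}
On a bounded time interval, $\Phi$ is a smooth function of all variables for small $\ve\ge0$. For later times the bounds with $j=0$ follow from Proposition \ref{prop:zone}, with $H\ge M$ fixed.

We argue by induction on $j$, for all $M$ and $I$ at once. Let $y=\p_\ve^j\Phi$ with $j\ge1$, and fix an even $k\ge10$. Use Proposition \ref{prop:zone} with $k+10$ in place of $k$, with $\kappa$ and $H\ge M$ large and fixed. Since $\p_\ve\tau=t^{1/2}$, differentiating \eqref{Peq} and using the induction hypothesis gives
\begin{equation}\label{yeq}
PZ^Iy=\rho\,O_H(|Z^{\le k+1}y|)+O(\rho\,t^{j/2}),\qquad|I|\le k,
\end{equation}
where $\tau\le\tau_0/2$. The exponent of $H$ in the first term is independent of $\kappa$, so Lemma \ref{lem:key} absorbs this term. We get $\int_{\cD_T}\rho|Z^{\le k+1}y|^2\ls T^j$, and hence $|Z^{\le k-1}y|\ls t^{(j+1)/2}$.

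The differentiated equation \eqref{Peq} now gives $|DZ^Iy_s|\ls t^{(j-1)/2}$ for $|I|\le k-3$. Integrating in $\ell$ and in $s$, we obtain $|Z^Iy|\ls t^{j/2}$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $n\ge0$ be an integer, $y\in\cS_0$ and $Dy\in\cS_{n+1/2}$. Then the limits
\[
c_j(s,\theta)=\frac1{j!}\lim_{t\to\infty}\p_\ve^jy|_{\ve=0},\qquad0\le j\le n,
\]
exist and are smooth, and $y-\sum_{j\le n}\ve^jc_j\in\cS_{n+1/2}$.
\end{lemma}

\begin{proof}
Let $\tilde y=y-\sum_{j\le n}\ve^jc_j$. For $\tau\le\tau_0/2$ we have $D\p_\ve^jy=O(z^{n+1/2-j})$.

If $j\le n$, integrate from $t=\infty$ at $\ve=0$. This shows that $c_j$ exists and that $\p_\ve^j\tilde y|_{\ve=0}=O(z^{n+1/2-j})$. If $j>n$, integrate from $t=8M$. This gives $\p_\ve^j\tilde y=O(z^{n+1/2-j})$ for $\tau\le\tau_0/2$. Since $\ve\ls z$, Taylor's formula in $\ve$ at fixed $t$ extends the last bound to $j\le n$.

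For $\tau\ge\tau_0/2$, integrate $D\tilde y=Dy$ from $\tau=\tau_0/2$. The interval in $\ell$ has bounded length, so $\tilde y=O(z^{n+1/2})$ there too. The same argument applies to derivatives in $(s,\theta)$, and derivatives containing $D$ are bounded by hypothesis.
\end{proof}

\subsection{The expansion of the transformed solution}

A \emph{term of order $p$} is a sum $\sum_{0\le m\le p/2}z^p(\ln z)^m\psi_m(\tau,s,\theta)$, where the $\psi_m$ are smooth for $\tau\ge0$ and vanish for $s\ge M_0$. Such a term belongs to $\cS_{p-1/2}$, and orders add under multiplication. The fields $Z$ preserve the order, because
\begin{equation}\label{Dterm}
2D\big(z^p(\ln z)^m\psi\big)=z^p\big((\ln z)^m(\tau\p_\tau-p)\psi-m(\ln z)^{m-1}\psi\big).
\end{equation}

\begin{proposition}\label{prop:exp}
There are terms $\Psi_p$ of order $p$, $p\ge0$, such that $\Phi-\sum_{p\le n}\Psi_p\in\cS_{n+1/2}$ for every $n$. The first three satisfy
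\begin{equation}\label{three}
\Psi_0=F_0,\qquad\Psi_1=\ve F_1,\qquad\p_s\Psi_2=\tau^2z^2\ln\tfrac1z\;\fq\,(\p_sF_0)^2\p_s^2F_0+z^2\psi(\tau,s,\theta),
\end{equation}
with $\psi$ smooth.
\end{proposition}

\begin{proof}
We construct the $\Psi_p$ inductively. We also require that $\Psi^n=\sum_{p\le n}\Psi_p$ solve \eqref{Peq} formally up to order $n$, when $\cN$ is expanded by Taylor's formula at $z=0$.

By \eqref{Peq} and Lemma \ref{lem:eps}, $D\Phi\in\cS_2$. At $\ve=0$ we have $\Phi=W$. So Lemma \ref{lem:ode} gives the case $n=0$, with $\Psi_0=F_0$.

Let $n\ge1$ and suppose that $\Psi^{n-1}$ is known. Because of the factor $z^2$, the part of order $n$ in $z^2\cN(\Psi^{n-1})$ has the form $\sum_{m\le n/2-1}z^n(\ln z)^mg_m$. We look for a term $\Psi_n'$ of order $n$, with $\p_s\Psi_n'=\sum_mz^n(\ln z)^m\psi_m$, such that $2D\p_s\Psi_n'$ equals this part. By \eqref{Dterm}, this means
\begin{equation}\label{rec}
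(\tau\p_\tau-n)\psi_m=g_m+(m+1)\psi_{m+1},\qquad0\le m\le n/2 .
\end{equation}
On $C^\infty[0,\infty)$ the operator $\tau\p_\tau-n$ has kernel $\R\tau^n$. Its range consists of the functions whose Taylor coefficient of $\tau^n$ vanishes. We solve \eqref{rec} in decreasing order of $m$, starting from $m=\lfloor n/2\rfloor$, where the right side is zero. At each step we choose the kernel component of $\psi_{m+1}$ so that the equation for $\psi_m$ is solvable. The solutions are smooth in $(s,\theta)$, and we integrate in $s$ from $M_0$ to get $\Psi_n'$.

Let $\Psi'=\Psi^{n-1}+\Psi_n'$ and $y=\Phi-\Psi'$. Then $y\in\cS_{n-1/2}$, and
\[
2Dy_s=z^2\big(\cN(\Phi)-\cN(\Psi')\big)+\big(z^2\cN(\Psi')-2D\Psi'_s\big).
\]
The first term on the right is in $\cS_{n+3/2}$. The second has a formal expansion that starts at order $n+1$, so it is in $\cS_{n+1/2}$. Hence $Dy\in\cS_{n+1/2}$. In Lemma \ref{lem:ode} we have $c_j=0$ for $j<n$, because $y\in\cS_{n-1/2}$. Now take $\Psi_n=\Psi_n'+z^n\tau^nc_n$. Since $D(\ve^nc_n)=0$, the induction is complete.

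For $n=1$ we may take $\Psi_1'=0$. By \eqref{contact},
\[
\p_\ve\Phi|_{\ve=0}=\sqrt r\,w_2-\tfrac12\sqrt t\,Q\,W_\sigma^2 .
\]
With \eqref{lin2}, this shows that the limit $F_1$ in \eqref{def:F} exists and equals $c_1$.

For $n=2$ we have $g_0=\cN(0,\tau,s,\theta,Z^{\le2}F_0)$. By \eqref{rec}, $\psi_1=-\tau^2n_2$, where $n_2$ is the coefficient of $\tau^2$ in $g_0$. To compute it, put $V=\p_sF_0$ and insert $\Phi=F_0$ in \eqref{first} and \eqref{second}. Then $\sigma=s-aV$, $U=F_0-\frac12aV^2$ and $\mu=1-aV_s$. The coefficients of $\tau$ in $EU$ and $\mu EU_\sigma$ are $\nu V^2$ and $2\nu VV_s$. After multiplication by $\mu$, each term of \eqref{N0} contributes a multiple of $V^2V_s$ to $n_2$, as follows:
\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|l||l|l}
D^2U&\frac18Q^2&-\frac12\tau\sigma QU_\sigma U_{\sigma\sigma}&\frac12Q^2\\
-DU&\frac14Q^2&\tau\bQ(\omega,\omega,EU)U_{\sigma\sigma}&\bQ(\omega,\omega,\nu)\\
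-U_{\theta\theta}&\frac12QQ''-(Q')^2&2\tau\bQ(\omega,EU_\sigma,\omega)U_\sigma&4\bQ(\omega,\nu,\omega)\\
-\frac14U&-\frac18Q^2&\tau\bQ(\omega^\perp,\omega^\perp,\omega)U_\sigma^2&-Q\,\bQ(\omega^\perp,\omega^\perp,\omega)\\
\tau^2Q_2U_\sigma^2U_{\sigma\sigma}&Q_2&&
\end{array}
\]
The sum is $\fq$, as defined in \eqref{def:q}. Thus $n_2=\fq V^2V_s$, which proves \eqref{three}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm}]
The bound on $\p u$ and \eqref{rate} were proved in Proposition \ref{prop:crit}.

Choose $M$ so that $\cC\subset\{s>-M\}$. A term of order $p$ is a polynomial in $z$ and $z^2\ln\frac1z$. By Proposition \ref{prop:exp} and Borel's lemma, there is a smooth function $\Psi(\tau,z,\zeta',s,\theta)$ such that
\[
\Phi_{ss}=\Psi_{ss}\big(\tau,z,z^2\ln\tfrac1z,s,\theta\big)+O(z^n)\qquad\text{for every }n .
\]
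For $\lambda>0$ define
\[
\mathcal G(\lambda,\ve,\zeta,s,\theta)=Q(\theta)\,\Psi_{ss}\big(\lambda^{-1},\,\ve\lambda,\,\lambda^2(\zeta-\ve^2\ln\lambda),\,s,\theta\big).
\]
By \eqref{three}, locally uniformly in $\lambda$ and together with its $\lambda$-derivative,
\begin{equation}\label{Gexp}
\mathcal G=\Lambda_0+\ve\Lambda_1+\zeta\Lambda_2+O(\ve^2+\zeta^2).
\end{equation}
Since $\Lambda_0>0$ near $\cC$, the implicit function theorem gives a smooth solution $\lambda=\Lambda(\ve,\zeta,s,\theta)$ of the equation $\lambda=\mathcal G(\lambda,\ve,\zeta,s,\theta)$ near $\{(0,0)\}\times\cC$. It satisfies \eqref{Lambda}.

Now take $\zeta=\ve^2\ln\frac1\ve$ and $\lambda_\ve=1/\tau_\ve$. At $t=T_\ve$ we have $z=\ve\lambda_\ve$ and $z^2\ln\frac1z=\lambda_\ve^2(\zeta-\ve^2\ln\lambda_\ve)$. So \eqref{crit} becomes
\[
\max_\cC\big(\mathcal G(\lambda_\ve,\ve,\zeta,\cdot)-\lambda_\ve\big)=O(\ve^n).
\]
By \eqref{Gexp} and the mean value theorem,
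\[
\mathcal G(\lambda_\ve,\ve,\zeta,\cdot)-\lambda_\ve=\big(1+O(\ve^2)\big)\big(\Lambda(\ve,\zeta,\cdot)-\lambda_\ve\big)\qquad\text{uniformly on }\cC .
\]
Hence $\max_\cC\Lambda-\lambda_\ve=O(\ve^n)$, which is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Formula \eqref{cor1} follows from \eqref{Lambda} and \eqref{main}. The points where $\Lambda_0+\ve\Lambda_1$ attains its maximum on $\cC$ accumulate only on $\Sigma$ as $\ve\to0$. Therefore this maximum equals $\tau_0^{-1}+\ve\max_\Sigma\Lambda_1+o(\ve)$, which gives \eqref{cor2}.

In the non-degenerate case, the implicit function theorem shows that $\max_\cC\Lambda$ is a smooth function of $(\ve,\zeta)$. It equals $\tau_0^{-1}+\ve\Lambda_1+\zeta\Lambda_2+O(\ve^2+\zeta^2)$, with $\Lambda_1$ and $\Lambda_2$ evaluated at the point of $\Sigma$. At that point $\p_\sigma^3F_0=0$ and $Q\p_\sigma^2F_0=\tau_0^{-1}$. Hence $\Lambda_2=2\tau_0^{-1}\fq\,\p_\sigma F_0\,\p_\sigma^2F_0$, and \eqref{cor3} follows.
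\end{proof}

\end{document}
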